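\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof}. }{\hfill$\Box$\par\medskip}

\title{Sharp uniqueness criteria for general sources and initial states in coupled fractional diffusion systems from a posteriori boundary measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of all space- and time-dependent sources and all initial states in a system of $m$ fractional diffusion equations with variable coefficients and orders $\alpha_1,\ldots,\alpha_m$. The normal derivatives of some components are measured on a small part of the boundary, for a short time, after the sources have stopped. If $1,\alpha_1,\ldots,\alpha_m$ are rationally independent, then uniqueness holds if and only if every component is linked to a measured one by a chain of nonzero couplings and no steady state is invisible. Necessary and sufficient conditions are also proved for equal irrational orders and, for stable systems of two equations with constant coefficients, for every pair of orders. For sources that never stop but decay like $e^{-\omega(t)}$, with measurements on a half-line, uniqueness persists exactly when $\int_1^\infty\omega(t)t^{-3/2}dt=\infty$.
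\end{abstract}

\section{Introduction}

Systems of fractional diffusion equations (FDE) describe interacting species that spread anomalously. Each species has its own law of waiting times, so the equations generally have different orders. Often only one of the species can be observed.

A fractional derivative remembers the past, and therefore late measurements carry information about sources that are no longer active \cite{KJ}. Sources of the form $g(t)f(x)$ were recovered from such {\it a posteriori} data in \cite{JK,Y,LSY}, and from sparse data in a disk in \cite{CJKL}. An exponentially decaying time factor is treated in \cite{AY}. Irrationality of the order plays a central role in several of these papers.

The closest work is that of Janno \cite{J}. His Theorem 2 states that, for an irrational order and the operator $-\kappa\Delta+c$, the normal derivative on $(t_0,t_1)\times\Gamma$ determines the initial state and a general source $f(t,x)$ that vanishes for $t>t_0$. His Theorem 3 extends this to two equations of the same irrational order with constant coefficients, one component being measured. It assumes inequalities for the coefficients and requires that different Fourier modes of the system have no eigenvalue in common. Both theorems impose smoothness and summability conditions on the unknowns.

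For systems with different orders and variable couplings, the direct problem and the recovery of the orders are studied in \cite{LHL}, and the backward problem in \cite{FLL}. In \cite{BL}, time factors of sources are recovered from one component, provided the system is cooperative and all factors are expressed through a single unknown function. For parabolic systems, observability from one component is decided by Fattorini's test on eigenfunctions \cite{Fat}. It may fail although the coupling is nonzero, see \cite{Ol}.

We improve the theorems of \cite{J} in three ways, assuming only $L_2$ regularity of the unknowns.

First, we treat any number of equations, with different and possibly non-symmetric elliptic operators and variable couplings. Suppose that $1,\alpha_1,\ldots,\alpha_m$ are rationally independent, as they are for almost all orders. Theorem \ref{main} shows that there are only two obstructions to uniqueness: a component that is not linked to the measured ones, and an invisible steady state. The couplings may change sign, may form feedback loops, and may be supported on small sets far from each other and from $\Gamma$. For equal irrational orders the exact condition is Fattorini's test.

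Second, for the system of \cite{J} we decide uniqueness for every pair of orders in $(0,1)^2$ (Theorem \ref{two}). No separation of eigenvalues is needed once the orders differ. If the coupling then acts in both directions, one irrational order suffices, even that of the unmeasured component.

Third, we replace the shutdown of the sources by the optimal decay condition (Theorem \ref{decay}). For example, decay like $e^{-t^\gamma}$ suffices if and only if $\gamma\ge1/2$.

The proofs start from an idea of \cite{J}: irrationality makes $s$ and $s^\alpha$ independent variables in the Laplace transform. We implement it mostly by comparing exponents in asymptotic expansions, as in \cite{Y,LSY,AY}. The main new step is a unique continuation result for elliptic systems with several spectral parameters (Lemmas \ref{key} and \ref{chain}). Eliminating all components but one gives a nonlocal equation. As the other parameters grow, unique continuation forces the invisible eigenvalues of this equation to escape to infinity. A subharmonicity argument of Hartogs type shows that those which actually occur in the solution cannot move fast enough.

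\section{Formulation of problems}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded connected open set with smooth boundary, and let $\alpha_1,\ldots,\alpha_m\in(0,1)$. The direct problem for $u=(u_1,\ldots,u_m)$ is
\begin{equation}\label{sys}
D_t^{\alpha_j}(u_j-\varphi_j)+A_ju_j+\sum_{k=1}^mc_{jk}(x)u_k=f_j\ \text{ in }(0,\infty)\times\Omega,\qquad u_j|_{\partial\Omega}=0,
\end{equation}
for $j=1,\ldots,m$. Here $\varphi$ is the initial state, $D_t^\beta=\frac{d}{dt}I_t^{1-\beta}$, and $I_t^\beta$ is the convolution with $t^{\beta-1}/\Gamma(\beta)$. Further,
$$
A_jw=-\operatorname{div}(\kappa_j(x)\nabla w)+\mathbf v_j(x)\cdot\nabla w .
$$
All coefficients are real. The matrices $\kappa_j$ are smooth, symmetric and positive definite on $\overline\Omega$, and $\mathbf v_j$, $c_{jk}$ are bounded and measurable. If all $\mathbf v_j$ vanish, nothing more is assumed. Otherwise we suppose that
\begin{equation}\label{ball}
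\text{each $c_{jk}$, $j\ne k$, is either the zero function or is nonzero a.e.\ in some ball.}
\end{equation}
Continuous couplings always satisfy \eqref{ball}.

Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open, and put $\Phi w=\partial_\nu w|_\Gamma$. Let $J\subset\{1,\ldots,m\}$ be the nonempty set of measured components and $\Phi_Ju=(\Phi u_j)_{j\in J}$. Fix $0<t_0<t_1<\infty$. In the following problems $f$ and $\varphi$ are square integrable.

\medskip\noindent
IP1: Determine $f$ and $\varphi$ from $\Phi_Ju(t)$, $t\in(t_0,t_1)$, given that $f(t)=0$ for $t>t_0$.

\medskip\noindent
IP2: Determine $f$ and $\varphi$ from $\Phi_Ju(t)$, $t>t_0$, given that $\int_0^\infty e^{\omega(t)}\|f(t)\|_{L_2}\,dt<\infty$.

\medskip
The weight $\omega:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, $\omega(e^x)$ is convex in $x$, and $\omega(t)/\log t\to\infty$ as $t\to\infty$. By causality, a bounded observation interval cannot suffice in IP2. Both problems are linear, so uniqueness means that zero data imply $f=0$ and $\varphi=0$. We allow complex values, which does not affect uniqueness because the coefficients are real.

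Section 3 collects the elliptic tools and Section 4 solves the direct problem. The inverse problems are treated in Section 5.

\section{Functional spaces and elliptic estimates}

We write $X=L_2(\Omega)^m$, $\D_1=H^2(\Omega)\cap H_0^1(\Omega)$ and $\D=\D_1^m$, and $\|\cdot\|$ is the $L_2$ norm. Let $A=\operatorname{diag}(A_j)$, $\mathcal C=(c_{jk})$ and $\A=A+\mathcal C$, with domain $\D$. A vector $z\in\C^m$ is identified with the corresponding diagonal matrix. We put
$$
R(z)=(z+\A)^{-1}
$$
on the set $\mathcal O\subset\C^m$ where the inverse exists.

We use three known results.
\begin{description}
\item[(F1)] If $q\in L_\infty(\Omega)$ is real and a solution $w\in\D_1$ of $A_jw+qw=0$ vanishes on a set of positive measure, then $w=0$ \cite{Ar,HS}.
\item[(F2)] For every ball $E\subset\Omega$ there are a real $\phi\in C^2(\overline\Omega)$ and $C,\tau_0>0$ such that
$$
\tau^{3/2}\|e^{\tau\phi}w\|+\tau^{1/2}\|e^{\tau\phi}\nabla w\|\le C\|e^{\tau\phi}A_jw\|
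$$
for all $\tau\ge\tau_0$ and all $w\in\D_1$ that vanish on $E$ (the global Carleman estimate \cite{FI,LLR}).
\item[(F3)] Let $p\in\N$. The regularized determinant $\det_p(I+K)$ is holomorphic on the Schatten class $S_p$ and vanishes exactly when $I+K$ is not invertible. Both $\det_p(I+K)$ and $\det_p(I+K)(I+K)^{-1}$ are bounded in norm by $C\exp(C\|K\|_{S_p}^p)$ \cite[XI.9]{DS}.
\end{description}
In (F1) and (F2) the vanishing assumption may be replaced by $\Phi w=0$. To see this, enlarge $\Omega$ slightly across $\Gamma$ and extend $w$ by zero.

In the next two lemmas $\mathcal C$ may be any bounded operator in $X$.

\begin{lemma}\label{res}
{\rm(i)} For each $\theta\in(0,\pi)$ there are $\rho,C$ such that, if $|z_j|\ge\rho$ and $|\arg z_j|\le\theta$ for all $j$, then $z\in\mathcal O$ and
$$
\|R(z)g\|_\D+\min_j|z_j|\,\|R(z)g\|+\|R(z)zg\|\le C\|g\|,\qquad g\in X.
$$
{\rm(ii)} There are entire functions of finite order $\delta:\C^m\to\C$ and $M:\C^m\to\mathcal B(X,\D)$ such that $\mathcal O=\{\delta\neq0\}$ and $R=M/\delta$.
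\end{lemma}

\begin{proof}
(i) Let $L=\operatorname{diag}(-\operatorname{div}\kappa_j\nabla)$. The spectral theorem and elliptic regularity give the estimate for $(z+L)^{-1}$, and also $\|(z+L)^{-1}g\|_{H^1}\le C\rho^{-1/2}\|g\|$. Since $\A-L$ is bounded from $H^1$ to $L_2$, a Neumann series gives the bounds for the first two terms when $\rho$ is large. In particular, the scalar case shows that $(z+A)^{-1}z$ is uniformly bounded. Hence so is $R(z)z=(I-R(z)\mathcal C)(z+A)^{-1}z$.

(ii) For a large number $\sigma$ the operator $T=(\sigma+\A)^{-1}$ maps $X$ into $\D$, so $T\in S_p$ for $p>N/2$. We have $z+\A=(I+(z-\sigma)T)(\sigma+\A)$. Take $\delta(z)=\det_p(I+(z-\sigma)T)$. By (F3) and Riemann's extension theorem, $M=\delta R$ is entire and of finite order.
\end{proof}

In particular, $\mathcal O$ is connected. Thus a holomorphic function on $\mathcal O$ that is constant for all real $z$ with large entries is constant on $\mathcal O$. Part (ii) of the next lemma is the classical completeness argument of Carleman and Keldysh.

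\begin{lemma}\label{poles}
Let $g,\varphi\in X$, and consider the meromorphic $\D$-valued function $w(\mu)=(\A-\mu)^{-1}(g-\mu\varphi)$, $\mu\in\C$.

{\rm(i)} Let $Q$ be a bounded linear map on $\D$ such that $Qw$ is constant. If $\mu_0$ is a pole of $w$, then there is $\psi\ne0$ with $\A\psi=\mu_0\psi$ and $Q\psi=0$.

{\rm(ii)} If $w$ has no poles, then $w\equiv\varphi$.
\end{lemma}

\begin{proof}
For (i), take the leading Laurent coefficient at $\mu_0$. In (ii), each function $\langle w(\mu),\xi\rangle$, $\xi\in X$, is entire and is a quotient of entire functions of finite order. So it has finite order. By Lemma \ref{res}(i) it is bounded outside an arbitrarily narrow sector around the positive axis. By the Phragm\'en--Lindel\"of and Liouville theorems it is constant. Finally, $w(\mu)\to\varphi$ in $X$ as $\mu\to-\infty$, by Lemma \ref{res}(i) and the density of $\D$.
\end{proof}

\section{Direct problem}

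By a solution of \eqref{sys} we mean a function $u$ such that $e^{-\sigma t}u\in L_1((0,\infty);\D)$ for some $\sigma$ and
\begin{equation}\label{int}
u_j-\varphi_j=I_t^{\alpha_j}\big(f_j-(\A u)_j\big),\qquad j=1,\ldots,m.
\end{equation}
This class contains the strong solutions constructed in \cite{J}. The Laplace transforms of $u$ and $f$ are denoted by $U$ and $F$, and $s^\alpha=(s^{\alpha_1},\ldots,s^{\alpha_m})$.

\begin{theorem}\label{direct}
For $\varphi\in X$ and $f\in L_2((0,\infty);X)$, problem \eqref{sys} has exactly one solution. For large $\re s$,
\begin{equation}\label{lap}
U(s)=R(s^\alpha)\big(F(s)+s^{-1}s^\alpha\varphi\big).
\end{equation}
If $f(t)=0$ for $t>t_0$, then $u:(t_0,\infty)\to\D$ is real analytic.
\end{theorem}

The proof is given in the Appendix.

\section{Uniqueness for inverse problems}

We say that an index $k$ is {\it linked} to $J$ if there is a chain $k_0\in J$, $k_1,\ldots,k_n=k$, with $n\ge0$, such that no $c_{k_ik_{i+1}}$ is the zero element of $L_\infty(\Omega)$. Our criteria use the following conditions.
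\begin{description}
\item[(G)] Every index is linked to $J$.
\item[(S)] If $\psi\in\D$, $\A\psi=0$ and $\Phi_J\psi=0$, then $\psi=0$.
\item[(H)] If $\mu\in\C$, $\psi\in\D$, $\A\psi=\mu\psi$ and $\Phi_J\psi=0$, then $\psi=0$.
\end{description}
Condition (S) is automatic when $\A$ is invertible. Condition (H) is Fattorini's test.

\subsection{Preliminary results}

Suppose that
\begin{equation}\label{hyp}
\int_0^\infty t^l\|f(t)\|\,dt<\infty\quad(l=0,1,\ldots),\qquad\Phi_Ju(t)=0\quad(t>t_0).
\end{equation}
Then the Laplace transform $H$ of $\Phi_Ju$ is entire. From \eqref{lap} we obtain
\begin{equation}\label{basic}
\Phi_JM(s^\alpha)\big(sF(s)+s^\alpha\varphi\big)=s\,\delta(s^\alpha)H(s),
\end{equation}
first for large $s$ and then, by analyticity, for all $s>0$. Put $\mathsf m_l=\int_0^\infty t^lf(t)\,dt$.

\begin{lemma}\label{red}
Let $\beta_1,\ldots,\beta_r$ be the distinct values of the orders, and let $1,\beta_1,\ldots,\beta_r$ be linearly independent over $\Q$. Let $Z$ be the space of $z\in\C^m$ with $z_j=z_k$ whenever $\alpha_j=\alpha_k$. If \eqref{hyp} holds, then $\Phi_JR(z)z\varphi=0$ on $Z\cap\mathcal O$, and each $\Phi_JR(z)\mathsf m_l$ is constant there.
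\end{lemma}

\begin{proof}
As $s\to0^+$ we have the asymptotic expansions $F(s)\sim\sum_l(-s)^l\mathsf m_l/l!$ and $H(s)\sim\sum_l(-s)^lh_l/l!$, with some $h_l$. Insert them in \eqref{basic}, together with the Taylor series of $M(z)$, $M(z)z$ and $\delta(z)$ in the $r$ coordinates of $Z$. This gives asymptotic expansions in the powers $s^{l+n_1\beta_1+\ldots+n_r\beta_r}$ with integers $l,n_i\ge0$. The exponents are pairwise distinct, and only finitely many lie below any given bound. Hence the coefficients on the two sides agree for each $(l,n_1,\ldots,n_r)$. Summing the Taylor series again for each fixed $l$, we get
$$
\Phi_JM(z)z\varphi=0,\qquad\Phi_JM(z)\mathsf m_l=\delta(z)h_l,\qquad z\in Z.
$$
It remains to divide by $\delta(z)$.
\end{proof}

In the next two lemmas $g,\varphi\in X$ are arbitrary and
$$
W(z)=R(z)(g+z\varphi),\qquad z\in\mathcal O.
$$

\begin{lemma}\label{key}
Fix an index $k$. Let $Q$ be either $\Phi$ or the restriction to a set $E\subset\Omega$ of positive measure, where $E$ is a ball if $\mathbf v_k\ne0$. If $QW_k(z)$ does not depend on $z$, then $W_k\equiv\varphi_k$.
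\end{lemma}

\begin{proof}
{\it Step 1: elimination of the other components.} Let $k=1$. Primes refer to the components $2,\ldots,m$, and $\A'$ is the corresponding diagonal block of $\A$. The off-diagonal blocks are the row $c_{1*}$ and the column $c_{*1}$. For $m=1$ these objects are absent.

Fix $y\in\R^{m-1}$ with positive entries so large that $\re\langle(y+\A')v,v\rangle\ge\|v\|^2$ on the domain of $\A'$. For $\re\zeta>0$ put $z'=y+(\zeta,\ldots,\zeta)$ and $R'(\zeta)=(z'+\A')^{-1}$. Then $\|R'(\zeta)\|\le(1+\re\zeta)^{-1}$. Define
$$
S(\zeta)=A_1+c_{11}-c_{1*}R'(\zeta)c_{*1},\qquad\tilde g(\zeta)=g_1-c_{1*}R'(\zeta)(g'+z'\varphi').
$$
We have $(-\mu,z')\in\mathcal O$ exactly when $S(\zeta)-\mu$ is invertible, and then
$$
w(\mu,\zeta):=W_1(-\mu,z')=(S(\zeta)-\mu)^{-1}(\tilde g(\zeta)-\mu\varphi_1).
$$
Let $P(\zeta)$ be the set of poles of $w(\cdot,\zeta)$. By Lemma \ref{poles}(i), for each $\mu\in P(\zeta)$ there is $\psi\in\D_1$ with
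\begin{equation}\label{inv}
S(\zeta)\psi=\mu\psi,\qquad Q\psi=0,\qquad\|\psi\|=1.
\end{equation}
Consider the nondecreasing function
$$
r(T)=\inf\{|\mu|:\ \mu\in P(\zeta),\ \re\zeta\ge T\}\in[0,\infty],\qquad T\ge1.
$$
It suffices to prove that $r(1)=\infty$. Indeed, Lemma \ref{poles}(ii) then gives $w(\cdot,1)\equiv\varphi_1$. As $y$ is arbitrary, $W_1(z)=\varphi_1$ for all real $z$ with large entries, and hence on $\mathcal O$. Suppose therefore that $r(1)<\infty$.

\smallskip
{\it Step 2: the poles move slowly.} Let $\mu$ be any eigenvalue of $S(\zeta)$, with a normalized eigenfunction $\psi$. The real part of $\mu=\langle S(\zeta)\psi,\psi\rangle$ gives $\|\nabla\psi\|^2\le C(1+|\mu|)$. The imaginary part then gives
\begin{equation}\label{strip}
|\im\mu|\le\frac{C_0}{1+\re\zeta}\ \text{ if }\mathbf v_1=0,\qquad|\im\mu|\le C_0(1+|\mu|)^{1/2}\ \text{ if }\mathbf v_1\ne0.
\end{equation}
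Let $\re\zeta_0\ge T$ and $\mu_0\in P(\zeta_0)$. Put $\varepsilon=C_1/T$ in the first case and $\varepsilon=C_1(1+|\mu_0|)^{1/2}$ in the second, and let $\mu_*=\re\mu_0+3i\varepsilon$. Choose $C_1$ large in terms of $C_0$. By \eqref{strip}, $|\mu_0-\mu_*|\le4\varepsilon$, and $S(\zeta)-\mu$ is invertible on the closed bidisk $|\mu-\mu_*|\le\varepsilon$, $|\zeta-\zeta_0|\le T/2$. Therefore
$$
w(\mu,\zeta)=\sum_{n\ge0}w_n(\zeta)(\mu-\mu_*)^n,
$$
where the $w_n$ are holomorphic near the disk $|\zeta-\zeta_0|\le T/2$ and $\varepsilon^n\|w_n(\zeta)\|_{\D_1}$ is bounded there uniformly in $n$. The radius of convergence is $\rho(\zeta)=\operatorname{dist}(\mu_*,P(\zeta))$.

The functions $n^{-1}\log\|w_n\|_{\D_1}$, $n\ge1$, are subharmonic and uniformly bounded above, and their upper limit is $-\log\rho$. The sub-mean value inequality and Fatou's lemma yield
$$
\log\rho(\zeta_0)\ge\frac1{2\pi}\int_{-\pi}^\pi\log\rho\Big(\zeta_0+\frac T2e^{i\vartheta}\Big)\,d\vartheta.
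$$
On the whole circle $\rho\ge\varepsilon$. On the arc $|\vartheta|\le\pi/3$ we have $\re\zeta\ge5T/4$, so $\rho\ge r(5T/4)-|\mu_*|$ there. Since $\rho(\zeta_0)\le4\varepsilon$, we obtain $(4\varepsilon)^3\ge\varepsilon^2\big(r(5T/4)-|\mu_*|\big)$. Hence
$$
r(5T/4)\le|\mu_0|+67\varepsilon.
$$
Taking the infimum over $\zeta_0$ and $\mu_0$, we get $r(5T/4)\le r(T)+C/T$ in the first case and $r(5T/4)\le r(T)+C(1+r(T))^{1/2}$ in the second. Iteration along $T=(5/4)^n$ shows that, as $T\to\infty$,
\begin{equation}\label{slow}
r(T)=O(1)\ \text{ if }\mathbf v_1=0,\qquad r(T)=O(\log^2T)\ \text{ if }\mathbf v_1\neq0.
\end{equation}

{\it Step 3: contradiction for $\mathbf v_1=0$.} By \eqref{slow} there are solutions $(\zeta_n,\mu_n,\psi_n)$ of \eqref{inv} with $\re\zeta_n\to\infty$ and $\mu_n$ bounded. Then $\psi_n$ is bounded in $\D_1$. Along a subsequence, $\mu_n\to\mu\in\R$ and $\psi_n\to\psi$ weakly in $\D_1$ and strongly in $L_2$. Since $\|R'(\zeta_n)\|\to0$, we get $(A_1+c_{11})\psi=\mu\psi$, $Q\psi=0$ and $\|\psi\|=1$. This contradicts (F1).

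\smallskip
{\it Step 4: contradiction for $\mathbf v_1\ne0$.} Let \eqref{inv} hold with $\re\zeta\ge T$, and put $v=R'(\zeta)c_{*1}\psi$. Let $\phi$ be the weight in (F2) that corresponds to $Q$, and let $\tau=T^{1/3}$. Take the scalar product of $(z'+\A')v=c_{*1}\psi$ with $e^{2\tau\phi}v$. After integration by parts, the terms that are linear in $\nabla v$ are bounded by $C\tau\|e^{\tau\phi}\nabla v\|\|e^{\tau\phi}v\|$. By ellipticity, the real part gives
$$
(T-C\tau^2)\|e^{\tau\phi}v\|^2\le C\|e^{\tau\phi}\psi\|\,\|e^{\tau\phi}v\|.
$$
Thus $\|e^{\tau\phi}v\|\le\|e^{\tau\phi}\psi\|$ for large $T$. Since $A_1\psi=(\mu-c_{11})\psi+c_{1*}v$, estimate (F2) yields $T^{1/2}\le C(1+|\mu|)$. Hence $T^{1/2}\le C(1+r(T))$ for large $T$, which contradicts \eqref{slow}.
\end{proof}

\begin{lemma}\label{chain}
Assume {\rm(G)}. If $\Phi_JW(z)$ does not depend on $z$, then $\varphi\in\D$, $\A\varphi=g$ and $W\equiv\varphi$.
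\end{lemma}

\begin{proof}
Fix $k$ and a shortest chain $k_0\in J$, $k_1,\ldots,k_n=k$. Its members are distinct, and
\begin{equation}\label{short}
c_{k_ik_l}=0\qquad\text{for }l>i+1.
\end{equation}
Let $K=\{k_0,\ldots,k_n\}$, and let $\A_K$ be the corresponding diagonal block of $\A$.

We first remove the components outside $K$. Fix large real $z_j$ for $j\in K$, and let $z_l=\tau\to+\infty$ for $l\notin K$. By Lemma \ref{res}(i), $W$ stays bounded in $X$. Hence, for $l\notin K$,
$$
W_l=(\tau+A_l)^{-1}\big(g_l-(\mathcal CW)_l+\tau\varphi_l\big)\to\varphi_l\quad\text{in }L_2(\Omega).
$$
The equations with indices in $K$ now show that $(W_j)_{j\in K}$ converges in $H^2$ to
$$
V(z_K)=(z_K+\A_K)^{-1}(\hat g+z_K\varphi_K),\qquad\hat g_j=g_j-\sum_{l\notin K}c_{jl}\varphi_l.
$$
So $\Phi V_{k_0}$ is constant for large real $z_K$, and hence on its whole domain. Lemma \ref{key}, applied to this subsystem, gives $V_{k_0}\equiv\varphi_{k_0}$.

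Suppose that $V_{k_l}\equiv\varphi_{k_l}$ for all $l\le i$, where $i<n$. By \eqref{short}, the equation with index $k_i$ reads
$$
c_{k_ik_{i+1}}V_{k_{i+1}}=\hat g_{k_i}-A_{k_i}\varphi_{k_i}-\sum_{l\le i}c_{k_ik_l}\varphi_{k_l}.
$$
Thus $V_{k_{i+1}}$ is independent of $z_K$ on the set where $c_{k_ik_{i+1}}\ne0$. This set has positive measure. If drifts are present, it contains a ball up to a null set, by \eqref{ball}. Lemma \ref{key} gives $V_{k_{i+1}}\equiv\varphi_{k_{i+1}}$.

By induction, $V\equiv\varphi_K$. In particular $\varphi_k\in\D_1$, and the $k$-th equation gives $A_k\varphi_k+\sum_{l=1}^mc_{kl}\varphi_l=g_k$. Since $k$ is arbitrary, $\A\varphi=g$, and therefore $W\equiv\varphi$.
\end{proof}

\subsection{Uniqueness for IP1}

\begin{theorem}\label{main}
{\rm(i)} Let $1,\alpha_1,\ldots,\alpha_m$ be linearly independent over $\Q$. Then uniqueness holds for IP1 if and only if {\rm(G)} and {\rm(S)} hold.

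{\rm(ii)} Let $\alpha_1=\ldots=\alpha_m$ be irrational. Then uniqueness holds for IP1 if and only if {\rm(H)} holds.
\end{theorem}

\begin{proof}
{\it Sufficiency.} We show that, under the stated conditions,
\begin{equation}\label{mom}
\text{\eqref{hyp} implies }\ \varphi=0\ \text{ and }\ \mathsf m_l=0\ \text{ for all }l\ge0.
\end{equation}
In case (i), Lemma \ref{red} applies with $Z=\C^m$. Lemma \ref{chain} for $W=R(z)\mathsf m_l$ gives $\mathsf m_l=0$. For $W=R(z)z\varphi$ it gives $\A\varphi=0$ and $\Phi_J\varphi=\Phi_JW=0$. Hence $\varphi=0$ by (S).

In case (ii), Lemma \ref{red}, Lemma \ref{poles}(i) and (H) show that $(\A-\mu)^{-1}\mathsf m_l$ and $-\mu(\A-\mu)^{-1}\varphi$ have no poles. By Lemma \ref{poles}(ii) they equal $0$ and $\varphi$, respectively. Again $\mathsf m_l=0$, $\A\varphi=0$ and $\Phi_J\varphi=0$, so $\varphi=0$.

If the data of IP1 vanish, then \eqref{hyp} holds by the analyticity in Theorem \ref{direct}. Now \eqref{mom} and the Weierstrass theorem give $\varphi=0$ and $f=0$.

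{\it Necessity.} Suppose that the set $K$ of indices not linked to $J$ is nonempty. Then $c_{jk}=0$ for $j\notin K$, $k\in K$. Any solution of the subsystem with indices in $K$, completed by zero components, solves \eqref{sys} and produces zero data. Next, let $\psi\neq0$, $\A\psi=\mu\psi$ and $\Phi_J\psi=0$, and take $f=0$, $\varphi=\psi$. If $\mu=0$, then $u\equiv\psi$. If the orders are equal, then $U(s)=s^{\alpha_1-1}(s^{\alpha_1}+\mu)^{-1}\psi$. In both cases $\Phi_Ju=0$.
\end{proof}

For $m=1$, (G) is trivial and (S) follows from (F1). Thus \cite[Theorem 2]{J} holds for every operator $A_1+c_{11}$, with no symmetry, sign or summability assumptions.

\subsection{Two equations with arbitrary orders}

We now take the system of \cite{J} and allow any two orders. Thus $m=2$, $J=\{1\}$, $A_j=-\kappa_j\Delta$ with numbers $\kappa_j>0$, and $c_{11}=c$, $c_{12}=a$, $c_{21}=b$, $c_{22}=d$ are constants. Let $\lambda_1<\lambda_2<\ldots$ be the Dirichlet eigenvalues of $-\Delta$, with eigenspaces $E_k$ and orthogonal projections $P_k$. By (F1), $\Phi$ is injective on each $E_k$. On $E_k^2$ the operator $\A$ acts by the matrix
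$$
B_k=\begin{pmatrix}p_k&a\\ b&q_k\end{pmatrix},\qquad p_k=\kappa_1\lambda_k+c,\quad q_k=\kappa_2\lambda_k+d.
$$
We assume the stability condition
\begin{equation}\label{stab}
p_1>0,\qquad q_1>0,\qquad ab<p_1q_1.
\end{equation}
It is weaker than the hypotheses $c,d\ge0$, $ab\le\min\{c^2,d^2\}$ of \cite{J}.

\begin{theorem}\label{two}
Assume \eqref{stab} and let $\alpha_1,\alpha_2\in(0,1)$.

{\rm(i)} If $\alpha_1\ne\alpha_2$, then uniqueness holds for IP1 if and only if $a\ne0$ and
$$
\alpha_1\notin\Q\qquad\text{or}\qquad(\alpha_2\notin\Q\ \text{ and }\ b\ne0).
$$

{\rm(ii)} If $\alpha_1=\alpha_2$, then uniqueness holds for IP1 if and only if $a\ne0$, $\alpha_1\notin\Q$, and $\Phi E_k\cap\Phi E_n=\{0\}$ for all $k\ne n$ such that $B_k$ and $B_n$ have a common eigenvalue.
\end{theorem}

\begin{proof}
{\it Step 1: non-uniqueness.} If $a=0$, then $u_2$ does not affect the data. So let $a\ne0$ from now on.

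Suppose that both orders are rational, with common denominator $\ell$. The entries of the matrix $\mathcal M(\sigma)=\operatorname{diag}(\sigma^{\ell\alpha_1},\sigma^{\ell\alpha_2})+\A$ are polynomials in $\sigma$ and $\Delta$. The product of $\det\mathcal M(\epsilon\sigma)$ over all $\ell$-th roots of unity $\epsilon$ is a nonzero polynomial $\Pi(\sigma^\ell,\Delta)$. By Cramer's rule, $\mathcal M(\sigma)V(\sigma,\Delta)=(\Pi(\sigma^\ell,\Delta),0)$ for some polynomial vector $V$. Take $0\ne\chi\in C_c^\infty((0,t_0)\times\Omega)$, $\varphi=0$ and $f=(\Pi(\partial_t,\Delta)\chi,0)$. The Fourier transform shows that $f\ne0$. If $\hat\chi$ is the Laplace transform of $\chi$, then $U(s)=V(s^{1/\ell},\Delta)\hat\chi(s)$, which vanishes near $\partial\Omega$. So uniqueness fails. If $\alpha_1\in\Q$ and $b=0$, we apply the same construction to the first equation alone, with $u_2=0$.

\smallskip
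{\it Step 2: equal irrational orders.} If $\A\psi=\mu\psi$, then $(B_k-\mu)P_k\psi=0$ for all $k$. Since $\det(B_k-\mu)$ is quadratic in $\lambda_k$, it vanishes for at most two indices. For such an index, $P_k\psi_1\in E_k$ is arbitrary and determines $P_k\psi_2$, because $a\ne0$. Hence (H) is equivalent to the last condition in (ii). Theorem \ref{main}(ii) completes the proof of (ii).

\smallskip
{\it Step 3: different orders, reduction to common poles.} By \eqref{stab}, $\A$ is injective. In view of Theorem \ref{main}(i), it remains to prove sufficiency when $1,\alpha_1,\alpha_2$ span a two-dimensional space over $\Q$. Then there are an irrational $\theta$, integers $(n_1,n_2)\ne(0,0)$ and $\ell\in\N$ with $\ell(\alpha_j-n_j\theta)\in\Z$. Note that $n_j=0$ exactly when $\alpha_j\in\Q$.

Let the data vanish. Then \eqref{basic} holds, and both of its sides are entire functions of $\log s$. As in \cite{J}, we pass to other branches. Fix $s>0$ and replace $\log s$ by $\log s+2\pi i\ell\nu$, $\nu\in\Z$. Then $s$ is unchanged and $s^\alpha$ becomes
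$$
z(w)=(s^{\alpha_1}w^{n_1},\,s^{\alpha_2}w^{n_2}),\qquad w=e^{2\pi i\ell\nu\theta}.
$$
These $w$ form an infinite subset of the unit circle, so the resulting identity holds for all $w\ne0$. By \eqref{stab}, $z(1)+\A$ is injective, hence invertible. Thus $W=R(z(w))(F(s)+z(w)\varphi/s)$ is meromorphic in $w\ne0$, and $\Phi W_1=H(s)$ does not depend on $w$.

Put $G_k=(G_{k1},G_{k2})=P_kF(s)-s^{-1}B_kP_k\varphi$. Then $P_kW_1=s^{-1}P_k\varphi_1+Y_k/D_k$, where
$$
Y_k=(z_2+q_k)G_{k1}-aG_{k2},\qquad D_k=(z_1+p_k)(z_2+q_k)-ab,\qquad z=z(w).
$$
It suffices to show that $G_k=0$ for all $k$ and $s>0$. Indeed, $F$ is entire and $B_k$ is invertible, so letting $s\to0$ gives $\varphi=0$, and then $F=0$.

For bounded $z$ and large $n$ we have $\|(z+B_n)^{-1}\|\le C/\lambda_n$. So near any $w\ne0$ a sufficiently remote tail of $\sum_nP_nW$ is holomorphic with values in $\D$. Since $\Phi W_1$ has no poles and $\Phi$ is injective on $E_k$, we conclude:
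\begin{equation}\label{shared}
\text{every pole $w\ne0$ of $Y_k/D_k$ is a pole of $Y_n/D_n$ for some $n\ne k$.}
\end{equation}
At such a point $D_k=D_n=0$. With $\xi=(z_1+p_k)/\kappa_1$ and $\eta=(z_2+q_k)/\kappa_2$, this means that
\begin{equation}\label{vieta}
\xi+\eta=\lambda_k-\lambda_n,\qquad\xi\eta=\frac{ab}{\kappa_1\kappa_2}.
\end{equation}

{\it Step 4: $\alpha_1/\alpha_2$ is irrational.} Only countably many $z\in\C^2$ satisfy \eqref{vieta} for some $k,n$. On our curve $z_1^{n_2}z_2^{-n_1}=s^{n_2\alpha_1-n_1\alpha_2}$, and the exponent is nonzero. So for all but countably many $s$, the rational functions $Y_k/D_k$ have no poles $w\ne0$. Write
$$
\frac{Y_k}{D_k}=\frac{G_{k1}-aG_{k2}/(z_2+q_k)}{z_1+p_k-ab/(z_2+q_k)}.
$$
As $w\to0$ or $w\to\infty$, each $z_j$ tends to $0$, tends to $\infty$, or is a positive constant. By \eqref{stab} the quotient has finite limits, and therefore it is constant in $w$.

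If $n_1\ne0$, we let $z_1\to\infty$ and see that the constant is zero. At $w=1$ this gives $(s^{\alpha_2}+q_k)G_{k1}=aG_{k2}$. If $n_1=0$, then $b\ne0$ by hypothesis. Letting $z_2\to\infty$, we find the constant $G_{k1}/(s^{\alpha_1}+p_k)$, which gives $(s^{\alpha_1}+p_k)G_{k2}=bG_{k1}$. By continuity these identities hold for all $s>0$. The function $G_k$ is meromorphic at $s=0$, while $s^{\alpha_1}$ and $s^{\alpha_2}$ are not. Hence $G_k=0$ in both cases.

\smallskip
{\it Step 5: $\alpha_1/\alpha_2$ is rational.} We may choose $\theta$ so that $\alpha_j=n_j\theta$, where $n_1\ne n_2$ are coprime positive integers. Fix $s>0$. After rescaling $w$ by $s^\theta$ we have $z=(w^{n_1},w^{n_2})$. By coprimality, $z$ determines $w$, and $w$ is real if $z$ is real. By \eqref{stab}, $D_k>0$ for $w\ge0$. If $ab\le0$, then the solutions of \eqref{vieta} are real, so all poles are real.

Suppose that $b=0$. Then $Y_k$ vanishes at all non-real roots of $D_k=(w^{n_1}+p_k)(w^{n_2}+q_k)$. If $n_2=1$, there are at least two such roots and $Y_k$ has degree at most one, so $G_k=0$. If $n_2\ge2$, a non-real root of $w^{n_2}+q_k$ gives $G_{k2}=0$ for every $k$. The functions $Y_k/D_k=G_{k1}/(w^{n_1}+p_k)$ then have no common poles, and \eqref{shared} gives $G_{k1}=0$.

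Now let $b\ne0$, and suppose that $k$ is the smallest index with $G_k\ne0$. At a common zero of $Y_k$ and $D_k$, the equation $Y_k=0$ determines $z_2$, and then $D_k=0$ determines $z_1$. So there is at most one common zero, and it is a simple zero of $Y_k$. Consequently,
\begin{equation}\label{allbut}
\text{all roots of $D_k$, except at most one simple root, are poles of $Y_k/D_k$.}
\end{equation}
At these poles \eqref{vieta} holds with $n>k$.

Order the factors so that $D_k=(w^r+p)(w^{r'}+p')-ab$ with $r$ odd and $r'\ge2$. Here $p,p'>0$, and $r'$ does not divide $r$. The coefficient of $w^{-r}$ in the expansion of $\log(D_k/w^{r+r'})$ at infinity is therefore $p$. So the roots $w_\nu$, counted with multiplicity, satisfy $\sum_\nu w_\nu^r=-rp$, that is,
\begin{equation}\label{newton}
\sum_{\nu=1}^{r+r'}(w_\nu^r+p)=r'p.
\end{equation}

Let $ab>0$. By \eqref{vieta}, $\xi$ and $\eta$ have negative real parts at every pole, so $\re(w^r+p)<0$ there. By \eqref{allbut} and \eqref{newton}, exactly one root $w_0$ violates this inequality, and it is simple. It is real, since $D_k$ has real coefficients. Now \eqref{newton} gives $w_0^r+p>r'p$. Hence $w_0>0$, which is impossible.

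Let $ab<0$. By \eqref{allbut}, at most one root is non-real. Hence all roots are real, and therefore negative. Then all coefficients of $D_k$ are positive. As $D_k$ has only four terms, $r=1$ and $r'=2$. The equation $(w+p)(w^2+p')=ab$ gives $w+p<0$ at every root, contrary to \eqref{newton}. Thus all $G_k$ vanish.
\end{proof}

If $N=1$ and $\Gamma$ is a point, then $\Phi E_k=\C$ for every $k$. In this case (ii) shows that the separation condition in \cite[Theorem 3]{J} is necessary.

The following examples mark the limits of the two theorems. In both, $J=\{1\}$, $\varphi=0$, and $g\ne0$ is a smooth function supported in $(0,t_0)$, with Laplace transform $\hat g$.

\medskip\noindent
{\bf Remark 1.} In Theorem \ref{main}(i) it is not enough that the orders be distinct and irrational. Let $m=2$, $\alpha_2=2\alpha_1$ and $A_j=-\Delta$. Take a positive $\psi\in E_1$ and a real $0\ne\chi\in C_c^\infty(\Omega)$. Let $c_{12}=(\Delta^2\chi+\lambda_1\chi)/\psi$, and let the other $c_{jk}$ vanish. Then (G) and (S) hold. For $f=g(t)(\chi,\psi)$ we find
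$$
U_2=\frac{\hat g(s)\,\psi}{s^{2\alpha_1}+\lambda_1},\qquad U_1=\frac{\hat g(s)\,(s^{\alpha_1}+\Delta)\chi}{s^{2\alpha_1}+\lambda_1},
$$
so $u_1$ vanishes near $\partial\Omega$. We do not have a criterion for general variable-coefficient systems whose orders are covered by neither part of Theorem \ref{main}.

\medskip\noindent
{\bf Remark 2.} Condition \eqref{stab} cannot be omitted from Theorem \ref{two}(i). Let $\Omega=(0,\pi)$, $\Gamma=\{0\}$, $\alpha_1=2\alpha_2$, $\kappa_1=5$, $\kappa_2=1$, $c=d=0$, $a=1$ and $b=105$. With $w=s^{\alpha_2}$ we have $D_1=(w-4)(w^2+5w+25)$ and $D_2=(w-1)(w^2+5w+25)$. Let $\chi=2\sin x-\sin2x$ and $f=g(t)(\chi,5\chi)$. Then $U_1=\hat g(s)\chi/(w^2+5w+25)$, and $\chi'(0)=0$.

\subsection{Uniqueness for IP2}

\begin{theorem}\label{decay}
Let the orders be as in part {\rm(i)} or {\rm(ii)} of Theorem \ref{main}, and let the corresponding conditions, {\rm(G)} and {\rm(S)} or {\rm(H)}, hold. Then uniqueness holds for IP2 if and only if
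\begin{equation}\label{krein}
\int_1^\infty\frac{\omega(t)}{t^{3/2}}\,dt=\infty.
\end{equation}
If \eqref{krein} fails, then for any system \eqref{sys} there is a nonzero source, admissible in IP2, whose solution with $\varphi=0$ vanishes near $\partial\Omega$ for all $t$.
\end{theorem}

\begin{proof}
Condition \eqref{krein} means that $\int_\R\omega(x^2)(1+x^2)^{-1}dx=\infty$. Suppose that it holds and that the data vanish. Then \eqref{hyp} holds, so $\varphi=0$ and all $\mathsf m_l=0$ by \eqref{mom}.

We use the following solution of Bernstein's approximation problem \cite{Ca}, \cite[Ch.~VI]{Ko}. Let $\Theta\ge1$ be continuous and even, let $\log\Theta(x)$ be convex in $\log x$ for $x>0$, and let $x^n/\Theta(x)\to0$ at infinity for all $n$. If $\int_\R(1+x^2)^{-1}\log\Theta\,dx=\infty$, then polynomials are dense, in the norm $\sup|\psi|/\Theta$, among continuous functions $\psi$ with $\psi/\Theta\to0$ at infinity.

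Take $\Theta(x)=e^{\omega(x^2)}$. For $\xi\in X$, the even measure $|x|\langle f(x^2),\xi\rangle\,dx$ defines a bounded functional on this space, and it annihilates all polynomials. Hence it is zero, and $f=0$.

Now suppose that \eqref{krein} fails, and put $\varrho(t)=e^{-\omega(t)}(1+t)^{-3}$. The nonnegative function $-\log\varrho(x^2)$ has a finite Poisson integral $P(\eta)$ in the upper half-plane. The set $\{x:|x|\ge|\eta|\}$ has harmonic measure $1/2$ at $\eta$, so $2P(\eta)\ge-\log\varrho(|\eta|^2)$. Choose a holomorphic $\Psi$ with $|\Psi|=e^{-2P}$, and put
$$
G(t)=\Psi(i+\sqrt t),\qquad t\in\C\setminus[0,\infty),\quad\im\sqrt t>0.
$$
Then $0<|G(t)|\le\varrho(|t|)$. Let $G_\pm$ be the continuous boundary values of $G$ on $\R$ from above and from below. The jump $\gamma=G_+-G_-$ vanishes for $t\le0$. It is not identically zero, for otherwise $G$ would be a nonzero entire function tending to zero at infinity.

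Put $\beta=\alpha_1$ and $g=I_t^\beta\gamma\ne0$. Cauchy's theorem in the two half-planes gives
$$
\int_0^\infty x^{\beta-1}G_\pm(t-x)\,dx=e^{\mp i\pi\beta}\int_0^\infty x^{\beta-1}G_\pm(t+x)\,dx.
$$
The difference of the two left-hand sides is $\Gamma(\beta)g(t)$. Hence, for $t>0$,
$$
|g(t)|\le C\int_0^\infty x^{\beta-1}\varrho(t+x)\,dx\le Ce^{-\omega(t)}(1+t)^{-2}.
$$
Take $\chi=(\chi_1,0,\ldots,0)$ with $0\ne\chi_1\in C_c^\infty(\Omega)$. Then $u=g(t)\chi$ solves \eqref{int} with $\varphi=0$ and $f=\gamma(t)\chi+g(t)\A\chi$. This source is admissible in IP2, and it is nonzero because $u\ne0$.
\end{proof}

\section*{Appendix: Proof of Theorem \ref{direct}}

In our class of functions, \eqref{int} is equivalent to $(s^\alpha+\A)U=F+s^{-1}s^\alpha\varphi$ for large $\re s$. By Lemma \ref{res}(i), this proves \eqref{lap} and uniqueness.

For existence, put $\alpha_-=\min_j\alpha_j$ and $\alpha_+=\max_j\alpha_j$. Choose $\sigma>0$ so large that $|s|\ge1$ and Lemma \ref{res}(i) applies to $z=s^\alpha$ throughout the sector $\Sigma=\{\sigma+re^{i\vartheta}:r\ge0,\ |\vartheta|\le3\pi/4\}$. With $\partial\Sigma$ oriented upwards, define
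$$
\mathcal E(t)=\frac1{2\pi i}\int_{\partial\Sigma}e^{st}R(s^\alpha)\,ds,\qquad\mathcal E_0(t)=\frac1{2\pi i}\int_{\partial\Sigma}e^{st}R(s^\alpha)s^{-1}s^\alpha\,ds.
$$
Both functions are holomorphic for $|\arg t|<\pi/4$, with values in $\mathcal B(X,\D)$. For $t>0$, Lemma \ref{res}(i) gives
$$
\|\mathcal E(t)\|_{\mathcal B(X)}\le Ce^{\sigma t}t^{\alpha_--1},\qquad\|\mathcal E_0(t)\|_{\mathcal B(X,\D)}\le Ce^{\sigma t}t^{-\alpha_+}.
$$
By Fubini's theorem and Cauchy's formula, their Laplace transforms for $\re s>\sigma$ are $R(s^\alpha)$ and $R(s^\alpha)s^{-1}s^\alpha$. Hence $u=\mathcal E_0\varphi+\mathcal E*f$ has the transform \eqref{lap}.

The function $R(s^\alpha)$ is bounded in $\mathcal B(X,\D)$ for $\re s>\sigma$. The Paley--Wiener theorem therefore gives $e^{-\sigma t}(\mathcal E*f)\in L_2((0,\infty);\D)$. Thus $e^{-(\sigma+1)t}u\in L_1((0,\infty);\D)$, and $u$ is a solution. If $f(t)=0$ for $t>t_0$, then
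$$
u(t)=\mathcal E_0(t)\varphi+\int_0^{t_0}\mathcal E(t-\tau)f(\tau)\,d\tau,\qquad t>t_0.
$$
The right-hand side is holomorphic for $|\arg(t-t_0)|<\pi/4$, with values in $\D$. \hfill$\Box$

\end{document}
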